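# A short proof of adaptation over Besov spaces with p-exponential priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agapiou and Savva proved that empirical and hierarchical Bayes posteriors based on $p$-exponential priors adapt over Besov balls in the white noise model, up to a logarithmic factor. We give a short, self-contained proof and remove that factor. The main step shows that the marginal likelihood ratio stays bounded, uniformly in the hyper-parameters, when the noise is multiplied by a constant slightly larger than one. Hölder's inequality then gives the localisation of the maximum marginal likelihood estimator and the contraction of both posteriors.

## 1. Setting and results

In an orthonormal basis, the white noise model is
$$X_j=\theta_{0,j}+Z_j/\sqrt n,\qquad j\ge1,$$
where $\theta_0\in\ell^2$ and the $Z_j$ are independent standard normal variables. The likelihood is $\exp(n\sum_jX_j\theta_j-n\|\theta\|^2/2)$, where $\|\cdot\|$ is the $\ell^2$ norm. We write $\mathbb P$ and $\mathbb E$ for probability and expectation over the noise. The Besov and Sobolev balls are
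$$B^\beta_{qq}(L)=\Big\{\theta:\sum_j j^{q\beta+q/2-1}|\theta_j|^q\le L^q\Big\},\qquad H^\beta(L)=B^\beta_{22}(L).$$

Fix $p\in[1,2]$ and $0<\underline\alpha\le\bar\alpha<\infty$. Let $\xi,\xi_1,\xi_2,\dots$ be independent with density proportional to $e^{-|x|^p/p}$. For
$$\lambda=(\alpha,\tau)\in\Lambda:=[\underline\alpha,\bar\alpha]\times(0,\infty),$$
the *$p$-exponential prior* $\Pi_\lambda$ is the law of $(\tau j^{-1/2-\alpha}\xi_j)_{j\ge1}$. There are two ways to tune $\lambda$.

* **Empirical Bayes** uses $\Pi_{\hat\lambda}(\cdot\mid X)$. Here $\hat\lambda$, the MMLE, is any measurable maximiser of the marginal likelihood over a deterministic set $\Lambda_n\subset\Lambda$.
* **Hierarchical Bayes** uses $\Pi_\pi(\cdot\mid X)$, where $\Pi_\pi=\int\Pi_\lambda\,\pi(d\lambda)$. The hyper-prior $\pi$ is a probability measure on $\Lambda$ that may depend on $n$.

Put $\tau_n(\alpha)=n^{-1/(2+p+2\alpha p)}$. We consider hyper-priors whose marginal and conditional densities satisfy, for fixed $c_1,C_1>0$,
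$$\pi(\alpha)\ge c_1\quad\text{for }\underline\alpha\le\alpha\le\bar\alpha,\tag{1}$$
$$\pi(\tau\mid\alpha)\ge c_1e^{-C_1\tau^{-p}}\quad\text{for }\tau_n(\alpha)\le\tau\le1.\tag{2}$$

Fix any $K>0$ and define $\epsilon_n(\lambda)>0$ by
$$\Pi_\lambda\big(\|\theta-\theta_0\|\le K\epsilon_n(\lambda)\big)=e^{-n\epsilon_n(\lambda)^2}.\tag{3}$$
There is exactly one solution. Indeed, conditioning on $\xi_2,\xi_3,\dots$ shows that spheres are $\Pi_\lambda$-null, so the left side is a continuous distribution function of the radius.

**Theorem 1.** *Let $p\le q<\infty$, $\underline\alpha+1/p<\beta<\bar\alpha+1/p$, $L>0$ and $\rho_n=n^{-\beta/(1+2\beta)}$. Let*
$$\Lambda_n=\{(\alpha,\tau)\in\Lambda:\tau_n(\alpha)\le\tau\le n^\alpha\},$$
*and let $\pi$ satisfy (1) and (2). There is a constant $M$ such that, as $n\to\infty$, uniformly over $\theta_0\in B^\beta_{qq}(L)$:*

(i) $\mathbb P\big(\epsilon_n(\hat\lambda)\le M\inf_{\lambda\in\Lambda_n}\epsilon_n(\lambda)\big)\to1$;

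(ii) $\mathbb E\,\Pi_{\hat\lambda}(\|\theta-\theta_0\|\ge M\rho_n\mid X)\to0$;

(iii) $\mathbb E\,\Pi_\pi(\|\theta-\theta_0\|\ge M\rho_n\mid X)\to0$.

The rate $\rho_n$ is the minimax rate [7].

### Previous results

The best previous result is the main theorem of Agapiou and Savva [1, Theorem 2.5]. For $p\le q<2$ and any $M_n\to\infty$, it gives (ii) and (iii) with radius
$$M_n\,\rho_n\,(\log n)^{\frac{q-p}{pq(1+2\beta)}}.$$
It also shows that, with probability tending to one, $\hat\lambda$ lies in
$$\Lambda_0(M_n)=\{\lambda\in\Lambda_n:\epsilon_n(\lambda)\le M_n\epsilon_{n,0}\}.$$
Here $\epsilon_{n,0}$ is the infimum of $\epsilon_n(\lambda)$ over a subset of $\Lambda_n$, so this statement follows from (i). The hyper-priors in [1] satisfy (1) and (2), together with support and upper tail conditions. Thus Theorem 1 contains their theorem.

The proof in [1] is the only one I know of. It verifies the conditions of the general theory of Rousseau and Szabó [11], using the concentration theory of Agapiou, Dashti and Helin [2], which is also the source of the logarithm. It needs tests, sieves, entropy bounds, Talagrand's inequality, a Fernique theorem and sharp small-ball estimates, and it rests on eleven supplementary lemmas.

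Related work treats different statements:

* Gaussian priors, whose marginal likelihood is explicit, are analysed in [10, 12].
* Zhang and Gao [14] simplify [11] for discrete hyper-parameters and for mixtures of priors on low-dimensional subspaces.
* Giordano [9] proves hierarchical adaptation over $B^\beta_{11}$ in density estimation.
* Dolera, Favaro and Giordano [6] give a test-free proof of non-adaptive rates for Laplace priors.
* Agapiou, Castillo and Egels [3] obtain rates for tempered posteriors with $p$-exponential priors. For tempered posteriors a prior mass bound is known to suffice [4, 15].

### What is new

The main contribution is the proof. It uses none of the machinery above and no result from the references. Its tools are the inequalities of Jensen and Hölder, Fatou's lemma and one-dimensional calculus. The conclusion is also stronger: the logarithm disappears, $M_n$ becomes a constant, and the hyper-prior needs only lower bounds.

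The probabilistic part of the argument is a non-asymptotic oracle inequality for the ordinary, untempered posterior. For a prior $\Pi$, put
$$I(\Pi)=-\log\int e^{-n\|\theta-\theta_0\|^2/2}\,d\Pi(\theta).$$

**Theorem 2.** *There is $C_0=C_0(p,\underline\alpha,\bar\alpha)$ such that the following holds for all $n\ge1$ and $\theta_0\in\ell^2$. Suppose that either*

* *$\widehat\Pi=\Pi_{\hat\lambda}$ for an arbitrary set $\Lambda_n\subset\Lambda$, and $R>\inf_{\lambda\in\Lambda_n}I(\Pi_\lambda)$; or*
* *$\widehat\Pi=\Pi_\pi$ for an arbitrary hyper-prior $\pi$ on $\Lambda$, and $R>I(\Pi_\pi)$.*

*Then, with probability at least $1-C_0e^{-R/8}$,*
$$I(\widehat\Pi)\le C_0R\qquad\text{and}\qquad\widehat\Pi\big(n\|\theta-\theta_0\|^2\ge C_0R\mid X\big)\le e^{-R}.$$

Section 2 proves Theorem 2, and Section 3 deduces Theorem 1. Section 4 recovers the other two theorems of [1], which concern Sobolev balls.

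Several ingredients are familiar. The quantity $I(\Pi)$ is a form of the Bayesian resolvability in [15], and the Jensen lower bound on the marginal likelihood is standard [8]. Fractional moments of integrated likelihoods appear in [13], and coordinatewise analysis of product priors in [3, 5, 6]. Unlike [11], our argument relies on the product structure of the model and the prior.

## 2. Proof of the oracle inequality

In this section $c,C>0$ depend only on $p,\underline\alpha,\bar\alpha$ and may change from line to line. Put
$$t=\sqrt n\,\theta_0,\qquad h=\sqrt n(\theta-\theta_0),\qquad d_\lambda=(n\tau^2)^{1/(1+2\alpha)}.$$
Under $\Pi_\lambda$ we have $h_j=\sigma_j\xi_j-t_j$, where
$$\sigma_j^2=n\tau^2j^{-1-2\alpha}=(d_\lambda/j)^{1+2\alpha}.$$
Comparison with an integral gives
$$\sum_j\log(1+\sigma_j^2)\le d_\lambda\int_0^\infty\log(1+x^{-1-2\alpha})\,dx\le Cd_\lambda.\tag{4}$$

Almost surely, $\sum_jZ_jt_j$ converges and $\sum_jZ_j^2j^{-1-2\underline\alpha}<\infty$. We work on this event. For every $\lambda\in\Lambda$, the series $\langle Z,h\rangle=\sum_jZ_jh_j$ then converges $\Pi_\lambda$-almost surely, because the terms $Z_j\sigma_j\xi_j$ are independent and centred with summable variances. Define
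$$D_r(\Pi)=\int e^{r\langle Z,h\rangle-\|h\|^2/2}\,d\Pi .$$
The likelihood ratio of $\theta$ to $\theta_0$ is $e^{\langle Z,h\rangle-\|h\|^2/2}$. Hence $\hat\lambda$ maximises $D_1(\Pi_\lambda)$, and
$$\Pi(B\mid X)=\frac1{D_1(\Pi)}\int_Be^{\langle Z,h\rangle-\|h\|^2/2}\,d\Pi.\tag{5}$$
We will bound $D_r(\Pi_\lambda)$ uniformly in $\lambda$ for some $r>1$.

### One coordinate

Let $\phi$ be the standard normal density, let $E_\xi$ denote expectation over $\xi$, and put $v=E_\xi\xi^2$. For $\sigma>0$ and real $t,y,z$, define $m_\sigma(y)=E_\xi\phi(y-\sigma\xi)$ and
$$F_{\sigma,t}(z)=E_\xi\,e^{z(\sigma\xi-t)-(\sigma\xi-t)^2/2}=\frac{m_\sigma(t+z)}{\phi(z)},\qquad\psi_r(\sigma,t)=\mathbb E\big[F_{\sigma,t}(rZ_1)^{1/8}\big].$$
Since $m_\sigma\le\phi(0)$, we have $F_{\sigma,t}(z)\le e^{z^2/2}$.

**Lemma 3.**

(a) *The function $\sigma\mapsto e^{v\sigma^2/2}F_{\sigma,t}(z)$ is nondecreasing.*

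(b) *For all $\sigma$ and $t$,*
$$\psi_1(\sigma,t)\le e^{-c\mathbf 1\{\sigma\ge1\}},\qquad\psi_2(\sigma,t)\le(1+\sigma^2)^C.$$

*Proof.* (a) Let $\nu_\sigma$ be the probability measure with density proportional to $\exp(-u^2/2-|u|^p/(p\sigma^p))$. By the symmetry of $\xi$,
$$e^{v\sigma^2/2}m_\sigma(y)=\phi(y)\cdot E_\xi e^{\sigma^2(v-\xi^2)/2}\cdot\int\cosh(yu)\,\nu_\sigma(du).$$
The second factor is convex in $\sigma^2$ and, by Jensen's inequality, smallest at $\sigma=0$. So it is nondecreasing.

For $\sigma'>\sigma$, both $d\nu_{\sigma'}/d\nu_\sigma$ and $\cosh(yu)$ are nondecreasing functions of $|u|$. Their covariance under $\nu_\sigma$ is therefore nonnegative (Chebyshev's association inequality). This says that the third factor is nondecreasing too.

(b) Call a nonnegative function *bell-shaped* if it is even and nonincreasing on $[0,\infty)$. Convolution preserves this property, as Wintner observed: the layer-cake formula reduces the claim to indicators of centred intervals. So $m_\sigma$ is bell-shaped. For $r=1,2$, so is
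$$t\mapsto\psi_r(\sigma,t)=\text{const}\cdot\int m_\sigma(t+rz)^{1/8}\,e^{-(1-r^2/8)z^2/2}\,dz.$$
It therefore suffices to treat $t=0$.

The variable $F_{\sigma,0}(Z_1)=m_\sigma(Z_1)/\phi(Z_1)$ has mean one. It is not constant, because the density $m_\sigma$ has variance $1+v\sigma^2\ne1$. Strict concavity gives $\psi_1(\sigma,0)<1$. By dominated convergence, $\psi_1(\sigma,0)$ is continuous in $\sigma$ and tends to $0$ as $\sigma\to\infty$. Its supremum over $\sigma\ge1$ is thus less than one, which proves the first bound.

If $|\sigma z|\le1/2$, Taylor's formula gives
$$F_{\sigma,0}(z)\le E_\xi e^{\sigma z\xi}\le1+\tfrac12\sigma^2z^2E_\xi\big[\xi^2e^{|\xi|/2}\big].$$
Otherwise $F_{\sigma,0}(z)^{1/8}\le e^{z^2/16}\le4\sigma^2z^2e^{z^2/16}$. In both cases
$$F_{\sigma,0}(z)^{1/8}\le1+C\sigma^2z^2e^{z^2/16}.$$
Put $z=2Z_1$ and take expectations. Since $\mathbb E[Z_1^2e^{Z_1^2/4}]<\infty$, we get $\psi_2(\sigma,0)\le1+C\sigma^2\le(1+\sigma^2)^C$ with $C\ge1$. ∎

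### Inflating the noise

**Proposition 4.** *There is $r>1$, depending only on $p,\underline\alpha,\bar\alpha$, with the following property. For every $n$ and $\theta_0$ there is a random variable $T$ such that $\mathbb E\,T^{1/8}\le C$ and, almost surely,*
$$D_r(\Pi_\lambda)\le T\quad\text{for all }\lambda\in\Lambda.$$

*Proof.* Let $r=1+\delta$ with $0<\delta<1$. By Fatou's lemma and the independence of the $\xi_j$,
$$D_r(\Pi_\lambda)\le P_\lambda:=\liminf_{J\to\infty}\prod_{j\le J}F_{\sigma_j,t_j}(rZ_j).$$

*A fixed $\lambda$.* Hölder's inequality in $\xi$ gives $F_{\sigma,t}(rz)\le F_{\sigma,t}(z)^{1-\delta}F_{\sigma,t}(2z)^\delta$. Hölder's inequality in $Z_1$ then gives $\psi_r\le\psi_1^{1-\delta}\psi_2^\delta$. If $d_\lambda\ge1$, at least $d_\lambda/2$ of the $\sigma_j$ are at least one. So Fatou's lemma, the independence of the $Z_j$, Lemma 3(b) and (4) give
$$\mathbb E\,P_\lambda^{1/8}\le\exp\big(-(1-\delta)c\,d_\lambda/2+\delta Cd_\lambda\big).$$
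Fix $\delta$ small enough. Then, with a new constant $c>0$,
$$\mathbb E\,P_\lambda^{1/8}\le e^{-cd_\lambda}\qquad\text{whenever }d_\lambda\ge1.\tag{6}$$

*All $\lambda$.* Let $G\subset\Lambda$ be the countable set of points $\lambda'=(\alpha',\tau')$ with $n\tau'^2=k$ and $\alpha'=\underline\alpha+i/k$, for integers $k\ge1$ and $i\ge0$. Given $\lambda\in\Lambda$, choose $\lambda'\in G$ with $k=\lceil n\tau^2\rceil$ and $0\le\alpha-\alpha'<1/k$. Its scales $\sigma_j'$ satisfy
$$0\le\sigma_j'^2-\sigma_j^2=(k-n\tau^2)j^{-1-2\alpha}+kj^{-1-2\alpha'}\big(1-j^{-2(\alpha-\alpha')}\big)\le\frac{1+2\log j}{j^{1+2\underline\alpha}}.$$
The right side is summable, so Lemma 3(a) gives
$$P_\lambda\le\exp\Big(\frac v2\sum_j(\sigma_j'^2-\sigma_j^2)\Big)P_{\lambda'}\le CP_{\lambda'}.$$
Take $T=C\sup_{\lambda'\in G}P_{\lambda'}$. Bounding the supremum by a sum and using (6),
$$\mathbb E\,T^{1/8}\le C\sum_{k\ge1}(1+k\bar\alpha)\exp\big(-ck^{1/(1+2\bar\alpha)}\big)<\infty.\qquad∎$$

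### Proof of Theorem 2

In the empirical case, let $\Pi_*=\Pi_\lambda$ for a deterministic $\lambda\in\Lambda_n$ with $I(\Pi_\lambda)<R$. In the hierarchical case, let $\Pi_*=\Pi_\pi$. Take $r$ and $T$ from Proposition 4. Since $D_r$ is linear in the prior, in both cases
$$I(\Pi_*)<R,\qquad D_1(\widehat\Pi)\ge D_1(\Pi_*),\qquad D_r(\widehat\Pi)\le T.$$

Define the deterministic probability measure $dQ=e^{I(\Pi_*)-\|h\|^2/2}\,d\Pi_*$. By Jensen's inequality,
$$\tfrac12\int\|h\|^2\,dQ\le\log\int e^{\|h\|^2/2}\,dQ=I(\Pi_*)<R.$$
So $\bar h=\int h\,dQ$ satisfies $\|\bar h\|^2\le2R$. Also, the series $\langle Z,h\rangle$ converges in $L^2(\mathbb P\otimes Q)$ and may be integrated term by term. By Jensen's inequality again, almost surely,
$$D_1(\Pi_*)=e^{-I(\Pi_*)}\int e^{\langle Z,h\rangle}\,dQ\ge e^{-R+\langle Z,\bar h\rangle}.$$

The Gaussian tail bound gives $\mathbb P(\langle Z,\bar h\rangle<-R)\le e^{-R/4}$, and Markov's inequality gives $\mathbb P(T>e^R)\le Ce^{-R/8}$. Hence, with probability at least $1-Ce^{-R/8}$,
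$$D_1(\widehat\Pi)\ge e^{-2R}\qquad\text{and}\qquad D_r(\widehat\Pi)\le e^R.$$
Put $\kappa=1-1/r>0$. On this event, Hölder's inequality applied to (5) gives, for every Borel set $B$,
$$\widehat\Pi(B\mid X)\le\frac{D_r(\widehat\Pi)^{1/r}}{D_1(\widehat\Pi)}\Big(\int_Be^{-\|h\|^2/2}\,d\widehat\Pi\Big)^{\kappa}\le e^{3R}\Big(\int_Be^{-\|h\|^2/2}\,d\widehat\Pi\Big)^{\kappa}.$$
Taking $B=\ell^2$ gives $I(\widehat\Pi)\le3R/\kappa$. Taking $B=\{\|h\|^2\ge8R/\kappa\}$ gives $\widehat\Pi(B\mid X)\le e^{-R}$. ∎

## 3. Proof of Theorem 1

It remains to estimate the deterministic quantity $I$. Constants may now also depend on $\beta,q,L,K,c_1,C_1$, but not on $n$, $\lambda$ or $\theta_0$. We take $n$ large.

**Lemma 5.** *Let $x_j=|t_j|/\sigma_j=|\theta_{0,j}|\,j^{\alpha+1/2}/\tau$. Then*
$$I(\Pi_\lambda)\le C(d_\lambda+A_\lambda),\qquad\text{where }A_\lambda=\sum_{j:\,x_j>1}\min(t_j^2,x_j^p).$$

*Proof.* By independence, $I(\Pi_\lambda)=\sum_jg(\sigma_j,t_j)$, where $g(\sigma,t)=-\log E_\xi e^{-(\sigma\xi-t)^2/2}$. With $x=|t|/\sigma$, we have
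$$g\le\tfrac12(v\sigma^2+t^2)\qquad\text{and}\qquad g\le C(1+\log_+\sigma+x^p).$$
The first bound is Jensen's inequality. For the second, restrict the expectation to the interval $|\xi-t/\sigma|\le\min(1,1/\sigma)$. There $|\sigma\xi-t|\le1$, and the density of $\xi$ is at least $ce^{-(1+x)^p/p}$.

These bounds imply
$$g\le C\log(1+\sigma^2)+C\min(t^2,x^p)\mathbf 1\{x>1\},$$
as the following three cases show.

* If $\sigma\le1$ and $x\le1$, the first bound gives $g\le C\sigma^2$.
* If $\sigma\le1<x$, the two bounds give $g\le Ct^2$ and $g\le Cx^p$.
* If $\sigma>1$, use the second bound, noting that $x^p\le x^2\le t^2$ when $x>1$.

Now sum over $j$ and use (4). ∎

### Part (i)

Split the integral defining $I(\Pi_\lambda)$ at the ball in (3). With $\epsilon=\epsilon_n(\lambda)$, this gives
$$e^{-(1+K^2/2)n\epsilon^2}\le e^{-I(\Pi_\lambda)}\le e^{-n\epsilon^2}+e^{-K^2n\epsilon^2/2}.$$
Therefore
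$$c\,I(\Pi_\lambda)\le n\epsilon_n(\lambda)^2\le C\big(I(\Pi_\lambda)+1\big).\tag{7}$$

On $\Lambda_n$ we have $\tau\ge n^{-1/3}$, so $\sigma_1\ge n^{1/6}$. Since $\xi$ has a bounded density,
$$e^{-I(\Pi_\lambda)}\le E_\xi e^{-(\sigma_1\xi-t_1)^2/2}\le C/\sigma_1.$$
Thus $I_*:=\inf_{\Lambda_n}I(\Pi_\lambda)\to\infty$, uniformly in $\theta_0\in\ell^2$. Theorem 2 with $R=2I_*$ gives $I(\Pi_{\hat\lambda})\le2C_0I_*$ with probability tending to one. By (7), this proves (i).

### A good hyper-parameter

Put $N=n\rho_n^2=n^{1/(1+2\beta)}$. We construct $\lambda_*=(\alpha_*,\tau_*)$ with
$$d_{\lambda_*}=N,\qquad\tau_*^{-p}\le N,\qquad A_{\lambda_*}\le CN.\tag{8}$$
Choose $\eta\in(0,1)$ so close to one that
$$\alpha_*:=\beta-\frac\eta p-\frac{1-\eta}q\in(\underline\alpha,\bar\alpha),$$
and set $\tau_*=N^{\alpha_*-\beta}$. The first two claims in (8) hold because $n\tau_*^2=N^{1+2\alpha_*}$ and $0<\beta-\alpha_*\le1/p$.

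For the third, put $b_j=j^{q\beta+q/2-1}|\theta_{0,j}|^q$ and $w_j=(N/j)^{\eta/p}$. Then $\sum_jb_j\le L^q$, and at $\lambda_*$,
$$x_j^q=Nb_j\,(N/j)^{q(\beta-\alpha_*)-1}=Nb_j\,w_j^{q-p}.$$
If $x_j>w_j$, this gives $x_j^p\le Nb_j$, because $q\ge p$. If $1<x_j\le w_j$, then $j<N$ and $x_j^p\le(N/j)^\eta$. Hence
$$A_{\lambda_*}\le NL^q+\sum_{j<N}(N/j)^\eta\le\Big(L^q+\frac1{1-\eta}\Big)N,$$
which proves (8). The choice $\alpha=\beta-1/p$ made in [1, 2] is the endpoint $\eta=1$. Taking $\eta<1$ is what removes the logarithm.

### Part (ii)

The constraints $\tau_n(\alpha)\le\tau\le n^\alpha$ are equivalent to $\tau^{-p}\le d_\lambda\le n$. So (8) gives $\lambda_*\in\Lambda_n$, and Lemma 5 gives $I(\Pi_{\lambda_*})\le CN$. Apply Theorem 2 with $R$ a large constant multiple of $N$. Since $N=n\rho_n^2\to\infty$, this proves (ii).

### Part (iii)

Let $U=[\alpha_*-1/\log n,\alpha_*]\times[\tau_*,2\tau_*]$, which lies in $\Lambda$ for large $n$. Moving from $\lambda_*$ to any $\lambda\in U$ does not increase any $x_j$, so $A_\lambda\le A_{\lambda_*}$. Also, since $N\le n$,
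$$d_\lambda\le(4N^{1+2\alpha_*})^{1/(1+2\alpha)}\le4N^{1+2/\log n}\le4e^2N.$$
By Lemma 5, $I(\Pi_\lambda)\le CN$ on $U$.

On $U$ we have $\tau_n(\alpha)\le\tau_n(\alpha_*)\le\tau$ and $\tau^{-p}\le N$. Also $\tau\le1$, because $\tau_*\to0$. By (1) and (2), the density of $\pi$ on $U$ is at least $ce^{-CN}$. The side lengths of $U$ are $1/\log n$ and $\tau_*\ge N^{-1/p}$, and $N$ grows polynomially in $n$. So $\pi(U)\ge e^{-CN}$, and
$$e^{-I(\Pi_\pi)}=\int e^{-I(\Pi_\lambda)}\,\pi(d\lambda)\ge\pi(U)\inf_{\lambda\in U}e^{-I(\Pi_\lambda)}\ge e^{-CN}.$$
Theorem 2, with $R$ a large constant multiple of $N$, proves (iii). ∎

## 4. The Sobolev theorems

Theorems 2.2 and 2.3 of [1] tune a single hyper-parameter. The same argument proves them, with a constant in place of $M_n$. It also dispenses with the assumption $\beta\ge(1+\alpha p)/(p+2\alpha p)$ of [1, Theorem 2.2].

**Theorem 6.** *Conclusions (i)–(iii) of Theorem 1 hold uniformly over $\theta_0\in H^\beta(L)$ in each of the following settings.*

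(a) *The scale is fixed at $\tau=1$, $\Lambda_n=[\underline\alpha,\bar\alpha]\times\{1\}$, and $\pi$ satisfies (1). Here $\underline\alpha<\beta<\bar\alpha$ and $\rho_n=n^{-\beta/(1+2\beta)}$.*

(b) *The regularity $\alpha>0$ is fixed, $\Lambda_n=\{\alpha\}\times[\tau_n(\alpha),n^\alpha]$, and $\pi$ satisfies (2) and*
$$\pi(\tau\mid\alpha)\ge c_1\exp\big(-C_1\tau^{2/(1+2\alpha)}\big)\quad\text{for }\tau\ge1.$$
*Here $\beta>0$ and*
$$\rho_n=\begin{cases}n^{-\beta/(1+2\beta)},&\beta<\alpha+1/p,\\[2pt] n^{-\beta/(1+2\beta)}(\log n)^{\frac{2-p}{2p(1+2\beta)}},&\beta=\alpha+1/p,\\[2pt] n^{-(1+\alpha p)/(2+p+2\alpha p)},&\beta>\alpha+1/p.\end{cases}$$

*Proof.* The proof of (i) is unchanged. For the other parts, put $N=n\rho_n^2$. We verify (8).

For $J\ge2$, Hölder's inequality with exponents $2/p$ and $2/(2-p)$ (the latter is $\infty$ if $p=2$) gives
$$A_\lambda\le\tau^{-p}\sum_{j\le J}\big(j^\beta|\theta_{0,j}|\big)^pj^{p(\alpha+1/2-\beta)}+\sum_{j>J}t_j^2\le C\tau^{-p}s(J)+L^2nJ^{-2\beta}.$$
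Here $s(J)$ is $J^{1+p(\alpha-\beta)}$, $(\log J)^{1-p/2}$ or $1$, according as $\beta$ is less than, equal to or greater than $\alpha+1/p$.

Let $\alpha_*=\beta$ in (a) and $\alpha_*=\alpha$ in (b).

* If $\beta<\alpha_*+1/p$, take $J=N$ and $\tau_*=N^{\alpha_*-\beta}$, which equals $1$ in (a). Then (8) follows by substitution.
* If $\beta\ge\alpha_*+1/p$, take $J=n$ and $\tau_*=(s(n)/N)^{1/p}$. The definition of $\rho_n$ says that $N^{1+2\alpha+2/p}=n\,s(n)^{2/p}$, which is equivalent to $d_{\lambda_*}=N$. The rest of (8) follows from $s(n)\ge1$ and $\beta>1/2$.

Parts (ii) and (iii) now follow from (8) as in Section 3, with the fixed hyper-parameter held fixed in $U$. The only addition is in (b), where $U$ may contain values $\tau>1$. For these, $\tau^{2/(1+2\alpha)}\le d_\lambda\le CN$, so the hyper-prior density is again at least $ce^{-CN}$. ∎
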